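\documentclass[aps,prl,preprint]{revtex4-2}
\usepackage{amsmath,amssymb}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\CC}{\mathsf{C}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{On the limits of phase coexistence at the orientational\\ ordering transition in crystalline C$_{60}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The coexistence of the FCC and SC phases of solid C$_{60}$ is studied in a general class of defect-free anharmonic molecular lattices, without a mean-field approximation or an expansion in the order parameter. A volume jump $\Delta v$ between cubic phases is proved to create a barrier proportional to the size of the crystal, even when its surfaces are free. Both phases are therefore stable in an open range of temperature and pressure. In the bulk this range is at most $\kappa\Delta v$ wide in pressure, where $1/\kappa=1/K+3/(4\mu)$, and $K$ and $\mu$ bound the unrelaxed bulk modulus and the smaller shear modulus. The constant is optimal. With measured moduli the bound is about 4~K, in place of the 100~K given by the Landau theory. The divergences of specific heat, thermal expansion and compressibility predicted by that theory lie outside this range.
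\end{abstract}

\pacs{05.70.Fh, 64.60.My, 64.70.Kb}

\maketitle

Solid C$_{60}$ orders orientationally near 260~K, passing from an FCC to a simple cubic (SC) structure and losing about 1\% of its volume \cite{Heiney}. Fradkin \cite{Fradkin} described the accompanying thermoelastic effects by a Landau potential in which the order parameter is coupled to the dilatation \cite{Lamoen}. He found both phases to be locally stable from $T_c\approx160$~K to $T_0\approx260$~K, with the response functions of the SC phase diverging at $T_0$. These limits belong to the uniform states of a quartic mean-field potential. Here the coexistence range is studied directly from the partition function. We prove that it does not vanish, and we find the optimal upper bound on its width.

The effect of lattice coherency on phase transitions has long been studied in continuum models \cite{Cahn,Larkin}, where it produces a macroscopic barrier and hysteresis \cite{Roitburd,Schwarz}. Bustingorry, Jagla and Lorenzana \cite{BJL} included thermal fluctuations for an isotropic medium with a double well in the dilatation and harmonic shear, and suggested that their conclusions hold more widely. Free surfaces are known to assist nucleation \cite{Spatschek,Nishino}. On the rigorous side, Ball and James \cite{BallJames} proved that incompatible wells of a prescribed continuum energy give metastable states, with no fluctuations. Koteck\'y and Luckhaus \cite{KL} derived a quasiconvex elastic free energy from lattice statistical mechanics and gave examples in which it is not convex. We use ideas from both of these works. The new points are that the barrier follows from the mere occurrence of a volume jump, at any temperature and with free surfaces, and that the hysteresis obeys a sharp bound which involves no other property of the orientational interaction.

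We set $k_B$ and the volume of the primitive cell equal to unity, and write $c$ for constants independent of the sample size. The molecule at an FCC site $x$ has a displacement $u_x\in\mathbb R^3$ and an orientation $\omega_x$. The latter ranges over a compact metric space with a probability measure, which is $SO(3)$ for C$_{60}$. Let $\Lambda$ consist of the $N=L^3$ sites $\sum n_ia_i$ with $0\le n_i<L$, where $a_i$ are primitive vectors and $L$ is even. Let $Q$ be the set of sites within a fixed distance of the origin, large enough to contain the vertices of the primitive cell. The energy is
\begin{equation}
H=\sum_{x\in\Lambda}W_x ,\qquad
c^{-1}\rho_x^2-c\le W_x\le c\,(1+\rho_x^2). \label{energy}
\end{equation}
Here $W_x$ is a fixed continuous function of the variables in the cluster $x+Q$, and $\rho_x$ is the Euclidean distance of the displacements in this cluster from the infinitesimal rigid motions. We assume that $W$ is invariant under the addition of such motions and under the rotations of the cube. We also assume that, in every configuration,
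\begin{equation}
\frac1N\frac{d^2}{dt^2}H(\omega,u+t\epsilon x)\le\epsilon\CC\epsilon \label{born}
\end{equation}
for all strains $\epsilon$, with a positive cubic tensor $\CC$. For harmonic phonons coupled linearly to the orientations, $\CC$ is the bare elastic tensor. Put
\begin{equation}
K=\frac{C_{11}+2C_{12}}3,\quad
\mu=\min\Bigl\{\frac{C_{11}-C_{12}}2,\,C_{44}\Bigr\},\quad
A=\frac43\mu,\quad \frac1\kappa=\frac1K+\frac1A . \label{moduli}
\end{equation}

Interpolate $u$ trilinearly, and let $F_x$ be its mean gradient in the primitive cell at $x$. The trace and the antisymmetric part of $N^{-1}\sum F_x$ are the dilatation $v$ and the rotation $R$ of the sample. With $d_x^2=\sum_{y\in Q}|u_{x+y}-u_x|^2$, Korn's inequality for the interpolated field and Eq.~(\ref{energy}) give
\begin{equation}
\sum_{x\in\Lambda}d_x^2\le c\,(H+cN+N|R|^2). \label{korn}
\end{equation}

Two boundary conditions will be used, both with $u_0=0$. In the \emph{free} crystal all other variables in $\Lambda+Q$ are integrated with the weight $\exp[-(H+NPv+N|R|^2)/T]$. The last term only fixes the overall rotation and has no effect on the strains. We write $Z(\cdots)$ for the integral under the indicated restriction.

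In the \emph{bulk} crystal $\omega$ and $u-Fx$ have periods $La_i$. Its free energy per site $f_L(F)$, computed from $H$, depends only on the symmetric part $\epsilon$ of $F$. Its limit is denoted by $f(\epsilon)$, and
\[
\varphi(v)=f(v\one/3),\qquad G=\min_\epsilon\,[f(\epsilon)+P\Tr\epsilon].
\]
The order parameter $\eta$ may be any finite list of averages of bounded local functions of $\omega$, modulated with periods $2a_i$. This includes the $X$-point amplitudes of C$_{60}$. Confining it to a $\delta$-neighborhood of a given value, and taking $\liminf_{L\to\infty}$ and then $\delta\to0$, defines $f(\epsilon,\eta)$. Since $\eta$ has a bounded range, $f(\epsilon)=\min_\eta f(\epsilon,\eta)$. The exact counterpart of the Landau potential is
\begin{equation}
{\cal G}(\epsilon,\eta)=f(\epsilon,\eta)+P\Tr\epsilon . \label{exact}
\end{equation}

Pure phases are defined as usual. Consider translation-invariant distributions $\nu$ of the orientations and displacement increments on the infinite lattice, with $\langle d_0^2\rangle<\infty$. Let $S_\ell$ be the entropy of these variables in a block of side $\ell$, and put
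\[
s(\nu)=\lim_{\ell\to\infty}S_\ell/\ell^3,\qquad
\Gamma(\nu)=\langle W_0+P\Tr F_0\rangle-Ts(\nu).
\]
A pure phase is an ergodic minimizer of $\Gamma$. The SC phase enters as the average over its translational domains.

Our hypothesis is that a transition between cubic phases occurs at $(T,P_*)$. Precisely, every pure phase there has an isotropic mean strain $v\one/3$, and the closure ${\cal V}$ of the set of these $v$ contains two points $v_1<v_2$ with none between them. Put $\Delta v=v_2-v_1$. We shall prove three statements.

(i) For every closed interval $J\subset(v_1,v_2)$ there are $b>0$ and a neighborhood of $(T,P_*)$ in which, for all large $L$,
\begin{equation}
Z(v\in J)\le e^{-bN}\min\{Z(v<\min J),\,Z(v>\max J)\}. \label{barrier}
\end{equation}

(ii) If ${\cal G}$, at the same temperature and at pressure $P$, has a finite local minimum with isotropic strain and $v_1\le v\le v_2$, then
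\begin{equation}
|P-P_*|\le\tfrac12\,\kappa\,\Delta v . \label{window}
\end{equation}
For no tensor $\CC$ can the constant be reduced.

(iii) If $|P-P_*|>\frac12\sqrt{K\kappa}\,\Delta v$, the probability density of $v$ in a large free crystal is strictly monotone on $[v_1,v_2]$. No state, uniform or not, then produces a barrier in the volume.

The interval in (ii) is the relevant one because the FCC phase contracts from $v_2$ when $P$ rises above $P_*$, and the SC phase expands from $v_1$ when $P$ falls below it. Statement (i) means that both phases live forever in the thermodynamic limit. Indeed, take any Markov chain that preserves the Gibbs distribution and changes $v$ by less than the length of $J$ per step. Start it from that distribution restricted to one side of $J$. By Eq.~(\ref{barrier}), it leaves this side within $t$ steps with probability at most $te^{-bN}$.

We begin by showing that $f$ exists and that
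\begin{equation}
f\bigl(\lambda F_1+(1-\lambda)F_2,\ \lambda\eta_1+(1-\lambda)\eta_2\bigr)
\le\lambda f(F_1,\eta_1)+(1-\lambda)f(F_2,\eta_2) \label{laminate}
\end{equation}
for $0\le\lambda\le1$, whenever $F_1-F_2=q\otimes n$ with $n$ along a reciprocal lattice vector. The case $q=0$ is allowed, and the same holds without $\eta$. For displacements alone such properties are known from Ref.~\cite{KL}.

Take a bulk sample, with or without a restriction on $\eta$, for which $f_L\le c$. Then $\langle H\rangle\le2T\ln\langle e^{H/2T}\rangle\le cN$. Equation (\ref{korn}) and invariance under even translations give $\langle d_x^2\rangle\le c$ at every site. Call the \emph{seam} a layer of fixed thickness along the faces of $\Lambda$, thick enough to contain every cluster that crosses a face. With probability at least $1/2$, the sum of $d_x^2$ over clusters meeting the seam is at most $cL^2$. On this event the seam variables range over a set of measure at most $e^{cL^2\ln L}$. Hence, for some fixed seam configuration, the integral over the remaining variables on this event is at least $\exp(-Nf_L/T-cL^2\ln L)$.

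Copies of the block with this seam fit together, and their interiors can be integrated independently. Let each seam displacement vary in a unit cube, and each seam orientation vary freely. These variations have measure one. They change the energy by $O(L^2)$ per block and $\eta$ by $O(1/L)$.

Now divide a much larger bulk sample, of side $L'$, into slabs normal to $n$ with volume fractions $\lambda$ and $1-\lambda$ and thickness proportional to $L'$. There is a continuous field $U$, with $U(0)=0$, whose gradient is $F_1$ or $F_2$ in these slabs. Fill the slabs with the corresponding blocks, placed at even translations and displaced to follow $U$. The two kinds of block may have different sizes. There remain $O(L'^2)$ sites near the interfaces and the faces of the sample. At these we leave $\omega$ free and confine $u-U$ to a unit cube, at an energy cost $O(L'^2)$ for fixed block sizes. As $L'\to\infty$, the upper limit of the free energy is thus at most the weighted mean of the block free energies, plus $O(L^{-1}\ln L)$. For $F_1=F_2$ this gives $\limsup f_L\le\liminf f_L$, and in general it gives Eq.~(\ref{laminate}).

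The same filling, with $U=\epsilon x$, applies to the free crystal. Its $v$ and $R$ depend only on the boundary displacements, so
\begin{equation}
Z(v\in J)\ge\exp\{-N[f(\epsilon)+P\Tr\epsilon+o(1)]/T\} \label{trial}
\end{equation}
for any interval $J$ with $\Tr\epsilon$ in its interior.

These facts already restrict the isotherm. The logarithm of an integral of exponentials of convex functions is convex, so Eq.~(\ref{born}) makes $f_L-\frac12\epsilon\CC\epsilon$ concave in $\epsilon$. The same follows for $f(\epsilon)$ and $f(\epsilon,\eta)$, and $f_L\to f$ locally uniformly. Also $f_L\ge c^{-1}|\epsilon|^2-c$ by Eq.~(\ref{korn}).

Choose the unit vector $n$ along $[100]$ or $[111]$, according to which entry gives the minimum in Eq.~(\ref{moduli}). The traceless tensor $\gamma=n\otimes n-\one/3$ then has $\gamma\CC\gamma=A$, and its images under the cubic group average to zero. Concavity and cubic symmetry give $f(v\one/3+t\gamma)\le\varphi(v)+At^2/2$. Applying Eq.~(\ref{laminate}) to the strains $v\one/3\pm t\,n\otimes n$, we obtain
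\[
\varphi(v)\le\tfrac12[\varphi(v+t)+\varphi(v-t)]+\tfrac12At^2 .
\]
Thus $\varphi+Av^2/2$ is convex, while $\varphi-Kv^2/2$ is concave. It follows that $\varphi'$ exists and is Lipschitz, and that almost everywhere
\begin{equation}
-A\le\varphi''(v)\le K . \label{slope}
\end{equation}
This is the classical stability condition for longitudinal waves, now valid throughout the two-phase region.

To connect $f$ with the pure phases we need some standard properties of the entropy (compare Ref.~\cite{Sheffield}). A random vector $\xi\in\mathbb R^3$ has entropy at most $c+\langle|\xi|\rangle$, and an orientation has entropy at most zero. Cut the sample into blocks of side $\ell$ and leftover single sites. Join these units by a tree of bonds, with one bond starting from the corner of each block. The increments inside the blocks and along the tree are coordinates with unit Jacobian. Subadditivity, averaged over the $\ell^3$ positions of the grid, gives for any distribution
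\begin{equation}
S\le\ell^{-3}\sum_x\bigl[S_\ell(x)+c+c\langle d_x\rangle\bigr]
+c\,{\sum_x}'\,(1+\langle d_x\rangle). \label{entropy}
\end{equation}
The first sum runs over the corners of blocks contained in $\Lambda$, and the second over sites within $O(\ell)$ of its faces.

For invariant $\nu$, Eq.~(\ref{entropy}) shows that $s$ exists, possibly equal to $-\infty$, and that $s\le(S_\ell+c+c\langle d_0\rangle)/\ell^3$. The function $s$ is affine, since the entropy of a mixture of two distributions lies within $\ln2$ of their weighted mean entropy. Up to a constant, $S_\ell$ equals $\langle\sum|u_x-u_0|\rangle$ minus the relative entropy with respect to the density proportional to $\exp(-\sum|u_x-u_0|)$. It is therefore upper semicontinuous under weak convergence with bounded $\langle d_0^2\rangle$. Hence $\Gamma$ is affine, and lower semicontinuous under such convergence.

By the mean ergodic theorem, $(u_{ma_i}-u_0)/m$ converges in mean square to a random vector $\bar Fa_i$. Shifting by any $a_j$ changes the numerator by only two bond increments, so $\bar F$ is invariant under all translations. It is the space average of $F_x$, and $\langle|u_x-u_0-\bar Fx|^2\rangle=o(L^2)$ uniformly in $\Lambda$. We claim that
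\begin{equation}
\Gamma(\nu)\ge\langle f(\bar F)+P\Tr\bar F\rangle\ge G . \label{variational}
\end{equation}

To see this, round $\bar F$ to a matrix $\tilde F$ on a grid of mesh $1/L$. The entropy of $\tilde F$ is $O(\ln L)$. Let $\Lambda'$ be the central block of side $(1-2\delta)L$. Take a cutoff $\chi$ of slope $O(1/\delta L)$, equal to one on $\Lambda'$ and to zero near the faces of $\Lambda$, and set
\[
u'_x=\tilde Fx+\chi_x\,(u_x-u_0-\tilde Fx)+\xi_x .
\]
Here $\xi_x=0$ in $\Lambda'$. Outside $\Lambda'$ the $\xi_x$ are independent and uniform in a unit cube, and the orientations are replaced by independent ones drawn from their reference measure. For given $\tilde F$, the increments of $u'$ define a trial distribution for the bulk crystal.

The variables outside $\Lambda'$ have nonnegative conditional entropy. The entropy averaged over $\tilde F$ is therefore at least $S_{(1-2\delta)L}-O(\ln L)$. The $O(\delta N)$ clusters not contained in $\Lambda'$ have total mean energy at most $c\delta N+o(N)$, by Eq.~(\ref{energy}). The Gibbs variational inequality gives
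\[
\langle f_L(\tilde F)\rangle\le(1-2\delta)^3\,[\langle W_0\rangle-Ts(\nu)]+c\delta+o(1).
\]
Letting $L\to\infty$, with Fatou's lemma, and then $\delta\to0$ proves Eq.~(\ref{variational}).

Next consider distributions of the free crystal, along any sequence of sizes, with
\begin{equation}
\langle H+NPv+N|R|^2\rangle-TS\le N\,[G'+o(1)]. \label{near}
\end{equation}
Equation (\ref{korn}) and the case $\ell=1$ of Eq.~(\ref{entropy}) give $\sum\langle d_x^2\rangle\le cN$. The configuration seen from a uniformly chosen site thus converges in law, along a subsequence, to an invariant $\nu$. The lower limit of the energy per site is at least $\langle W_0\rangle_\nu$, and the term linear in $F_x$ converges. Equation (\ref{entropy}), with the concavity and semicontinuity of $S_\ell$, gives $\limsup S/N\le[S_\ell(\nu)+c]/\ell^3$ for every $\ell$. Hence $\Gamma(\nu)\le G'$.

Apply this to the Gibbs distribution itself, and use Eqs.~(\ref{trial}) and (\ref{variational}). We find
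\begin{equation}
-\frac TN\ln Z\to G=\min\Gamma . \label{total}
\end{equation}
By Eq.~(\ref{variational}), the strain of every pure phase then minimizes $f+P\Tr\epsilon$. In particular ${\cal V}$ is bounded. From now on $G$ is taken at $P_*$, so that
\[
g(v)=\varphi(v)+P_*v-G
\]
is nonnegative and vanishes at $v_1$ and $v_2$.

Almost every ergodic component of a minimizer $\nu$ is a pure phase. Indeed, $\Gamma$ is affine, so conditioning $\nu$ on an invariant event of positive probability gives another minimizer. Condition on increasing finite partitions that generate the invariant events up to null sets. By martingale convergence, the conditioned distributions tend almost surely to the ergodic components, together with their second moments. Lower semicontinuity shows that these components are minimizers. Consequently, at $P_*$ the symmetric part of $\bar F$ lies almost surely in ${\cal K}=\{v\one/3:\,v\in{\cal V}\}$.

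We can now prove (i). We may take $J$ to have positive length. Suppose that $Z(v\in J)\ge\exp\{-N[G+o(1)]/T\}$ at $P_*$ along some sequence of sizes. The Gibbs distributions conditioned on $v\in J$ then obey Eq.~(\ref{near}) with $G'=G$, so their limit $\nu$ is a minimizer.

Smooth the interpolated displacement by averaging it over a sliding block of side $\ell$. Let $e$ be the resulting strain, defined on a parallelepiped of side $L-\ell$. Under $\nu$, this strain tends in mean square to the symmetric part of $\bar F$ as $\ell\to\infty$. For fixed $\ell$, the quantity $\operatorname{dist}(e,{\cal K})^{3/2}$ is a continuous local observable. It is uniformly integrable, because second moments are bounded. Its average over the sample and the distribution therefore tends to zero when first $L\to\infty$ and then $\ell\to\infty$. Moreover, the sample average of $\Tr e$ differs from $v$ by a boundary term of mean size $O(\sqrt{\ell/L})$.

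Choosing individual configurations and rescaling, we obtain displacement fields on a fixed parallelepiped whose strains $e^{(k)}$ satisfy
\begin{equation}
\|\operatorname{dist}(e^{(k)},{\cal K})\|_{L^{3/2}}\to0,\qquad
\operatorname{dist}\bigl(\,\overline{\Tr e^{(k)}},\,J\bigr)\to0 . \label{fields}
\end{equation}
The bar denotes the space average.

No such sequence exists. Write $e=\theta\one/3+e'$ with $e'$ traceless. Every strain obeys $\partial_i\partial_je_{ij}=\nabla^2\theta$, that is,
\begin{equation}
\nabla^2\theta=\tfrac32\,\partial_i\partial_je'_{ij}. \label{compatible}
\end{equation}
By Eq.~(\ref{fields}), $e'^{(k)}\to0$ in $L^{3/2}$. Extend it by zero and put $z^{(k)}=\frac32\nabla^{-2}\partial_i\partial_je'^{(k)}_{ij}$. Riesz transforms are bounded on $L^p(\mathbb R^3)$ for $1<p<\infty$ \cite{Stein}, so $z^{(k)}\to0$ in $L^{3/2}$. The functions $\theta^{(k)}-z^{(k)}$ are harmonic inside the sample and bounded in $L^{3/2}$. A subsequence converges, weakly and locally uniformly, to a harmonic function with values in ${\cal V}$. Being continuous, this function is either everywhere at most $v_1$ or everywhere at least $v_2$. Its average cannot lie in $J$, which contradicts Eq.~(\ref{fields}).

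Thus $\limsup\,(T/N)\ln Z(v\in J)<-G$. Equation (\ref{trial}), applied at $v_1$ and $v_2$, now gives Eq.~(\ref{barrier}) at the transition point. Each of the three quantities $N^{-1}\ln Z(\cdots)$ is convex in $(1/T,P/T)$ and locally bounded, uniformly in $L$. They are therefore uniformly Lipschitz near this point, and Eq.~(\ref{barrier}) persists in a neighborhood with a smaller $b$. This proves (i). Equation (\ref{trial}) also shows that $g>0$ on $(v_1,v_2)$, so the exact isotherm has a van der Waals loop.

The size of this loop is limited by Eq.~(\ref{slope}). Let $g$ reach its maximum on $[v_1,v_2]$ at $\hat v$, and let $v_i$ be the nearer endpoint. Since $g'$ vanishes at both points,
\[
g(\hat v)-\tfrac12A(v-\hat v)^2\le g(v)\le\tfrac12K(v-v_i)^2 .
\]
Taking $v=(A\hat v+Kv_i)/(A+K)$ gives
\begin{equation}
\max_{[v_1,v_2]}g\le\tfrac12\kappa(\hat v-v_i)^2\le\tfrac18\kappa(\Delta v)^2 . \label{height}
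\end{equation}
Now let $p=g'(v)$ at any $v\in[v_1,v_2]$. The points $v-p/K$ and $v+p/A$ lie in this interval, because $g'$ vanishes at its ends and obeys Eq.~(\ref{slope}). The same equation gives
\[
g(v+p/A)\ge g(v)+\frac{p^2}{2A},\qquad g(v-p/K)\le g(v)-\frac{p^2}{2K}.
\]
Subtracting, and using $g\ge0$ and Eq.~(\ref{height}), we find $p^2/(2\kappa)\le\kappa(\Delta v)^2/8$. Hence $|g'|\le\kappa\Delta v/2$.

It remains to exclude states that are metastable only with respect to the order parameter. Let $(\epsilon_0,\eta_0)$ be a local minimum as in (ii), with $\epsilon_0=v_0\one/3$. By Eq.~(\ref{laminate}), $f(\epsilon_0,\eta)$ is convex in $\eta$, so $f(\epsilon_0,\eta_0)=f(\epsilon_0)$. Local minimality and the concavity of $f(\epsilon,\eta_0)-\frac12\epsilon\CC\epsilon$ give
\[
\varphi(v)+Pv\le{\cal G}(v\one/3,\eta_0)\le\varphi(v_0)+Pv_0+\tfrac12K(v-v_0)^2 .
\]
Therefore $\varphi'(v_0)=-P$, or $g'(v_0)=P_*-P$. This proves Eq.~(\ref{window}).

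For (iii), write the density of $Z$ with respect to $v$, at $P_*$, as $\exp[-N\psi(v)/T]$. Separating the uniform dilatation $vx/3$ from $u$ and using Eq.~(\ref{born}), we get
\[
\psi(v+t)\le\psi(v)+\psi'(v)\,t+\tfrac12Kt^2 ,
\]
where $\psi'$ is either one-sided derivative. Integrating the resulting Gaussian lower bound on the density and comparing with Eq.~(\ref{total}) yields
\[
\psi'^2\le2K\,[\psi-G+o(1)]
\]
uniformly in $v$. In particular, the square root of the bracket is Lipschitz, uniformly in $L$. By Eqs.~(\ref{trial}) and (\ref{height}), every fixed subinterval of $[v_1,v_2]$ contains a point where $\psi-G\le\kappa(\Delta v)^2/8+o(1)$. This estimate therefore holds on the whole interval, and $|\psi'|\le\frac12\sqrt{K\kappa}\,\Delta v+o(1)$ there. Changing the pressure adds $(P-P_*)v$ to $\psi$, which proves (iii).

To show that Eq.~(\ref{window}) is optimal, take molecules with two states $\sigma=\pm1$ of equal weight, and
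\begin{equation}
W=\tfrac12\,e\CC e+|r|^2-Ka\,\sigma\,\theta,\qquad\theta=\Tr e,\quad a>0. \label{example}
\end{equation}
Here $e$ is the strain of the least-squares affine fit to $u$ on the cluster, $r$ is the residual of this fit, and $\sigma$ belongs to the central site. Equations (\ref{energy}) and (\ref{born}) hold for any prescribed $\CC$. Since $Q$ is centrosymmetric, each nonuniform Fourier component of $e$ is the symmetric part of a dyad $q\otimes n$ with real $n$. Such a tensor obeys $|e'|^2\ge\frac23|\theta|^2$. At mean strain $v\one/3$ we thus have
\begin{equation}
\overline{e\CC e}\ge Kv^2+(K+A)\,\overline{(\theta-v)^2}, \label{coherent}
\end{equation}
with asymptotic equality for thick slabs normal to the direction $n$ used for Eq.~(\ref{slope}). For mean spin $m$, the limiting minimum energy per site is therefore
\[
\tfrac12Kv^2-Kamv-\frac{K^2a^2(1-m^2)}{2(K+A)} .
\]
Minimizing over $|m|\le1$ gives a function $\varphi_0(v)$, the known relaxed double well \cite{Kohn}. It has minima at $\pm a$, curvature $-A$ for $|v|<Ka/(K+A)$, and curvature $K$ elsewhere. Hence $\varphi_0+Pv$ has two strict local minima whenever $|P|<\kappa a$.

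At positive temperature the integral over $u$ is Gaussian, with a determinant independent of $\sigma$ and $\epsilon$. Up to a constant, then, $\varphi_0\le\varphi\le\varphi_0+T\ln2$. Uniform shear decouples and only raises $f$. At $P_*=0$ and small $T$ the pure phases thus have isotropic strain with $v$ close to $\pm a$. Both signs occur, by the symmetry $(\sigma,u)\to(-\sigma,-u)$. Our hypothesis is satisfied, and $\Delta v\to2a$ as $T\to0$. For any fixed $0<P<\kappa a$, a local minimum survives near $a-P/K$, inside $(v_1,v_2)$, when $T$ is small. This completes the proof of (ii).

The consequences for the thermoelastic anomalies can be seen within the mean-field model of Ref.~\cite{Fradkin}, by Cahn's coherent construction \cite{Cahn}. With thermal expansion absorbed into the coefficients, its free energy density at zero pressure is
\[
\tfrac12\alpha(T-T_c)\eta^2+\tfrac13B\eta^3+\tfrac14C\eta^4+D_0\theta\eta^2+\tfrac12e\CC e .
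\]
Put $C'=C-2D_0^2/K>0$. The transition is at $T_*=T_c+2B^2/(9\alpha C')$, where the compressibility jumps by $\Delta\beta_T=8D_0^2/(C'K^2)$. The ordered branch obeys $\alpha(T-T_c)=-B\eta-C'\eta^2$.

Hold the mean strain at its value in a uniform stationary state $(\eta_0,v_0)$. Use Eq.~(\ref{coherent}), subtract the term $D_0\eta_0^2(\theta-v_0)$, whose average is zero, and minimize over $\theta$. Up to a constant, the free energy is at least the average of
\[
Y(\eta)=\bigl[\tfrac12\alpha(T-T_c)+D_0v_0\bigr]\eta^2+\tfrac13B\eta^3+\tfrac14C\eta^4
-\frac{D_0^2(\eta^2-\eta_0^2)^2}{2(K+A)} .
\]
Conversely, a lamella of volume fraction $\lambda$ with order parameter $\eta$ changes it by $\lambda[Y(\eta)-Y(\eta_0)]+O(\lambda^2)$. The state is thus stable at fixed mean strain exactly when $\eta_0$ minimizes $Y$. The quartic coefficient of $Y$ is $C'(1+\zeta)/4$, where $\zeta=\kappa\Delta\beta_T/4$. The condition becomes $\alpha(T-T_c)\ge2B^2/[9C'(1+\zeta)]$ for the disordered phase, and $|\eta_0|\ge2|B|/[3C'(1+\zeta)]$ for the ordered one. For $\zeta<1/3$ the limits of supercooling and superheating are
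\begin{equation}
T_*-T_-=(T_*-T_c)\frac{\zeta}{1+\zeta},\qquad
T_+-T_*=(T_*-T_c)\frac{\zeta(1-\zeta)}{(1+\zeta)^2}. \label{limits}
\end{equation}
To first order in $\zeta$ both saturate Eq.~(\ref{window}).

In this model the anomalous parts of ${\cal C}_P/T$, of the thermal expansion and of the compressibility are all proportional to $1+[(T_0-T_c)/(T_0-T)]^{1/2}$, with $T_0=T_c+B^2/(4\alpha C')$ \cite{Fradkin}. This factor equals $4$ at $T_*$ and $4/(1-3\zeta)$ at $T_+$. The divergence is therefore reached by stable states only if $\kappa\Delta\beta_T\ge4/3$. An analogous threshold was found for the isotropic volume collapse in Ref.~\cite{BJL}.

For C$_{60}$ we keep the data of Ref.~\cite{Fradkin}: $K=16.4$~GPa, $\Delta v=0.01$, $dT_*/dP=110$~K/GPa and $\Delta\beta_T=0.025$~GPa$^{-1}$. Ultrasonic measurements on FCC single crystals give $C_{11}=14.9$, $C_{12}=8.8$ and $C_{44}=6.6$~GPa \cite{Kobelev}, so $\mu\approx3.05$~GPa and $\kappa\approx3.3$~GPa. For a coexistence line of constant slope, Eq.~(\ref{window}) limits the whole range to
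\begin{equation}
\Delta P\le\kappa\Delta v\approx33\ {\rm MPa},\qquad
\Delta T\le\kappa\Delta v\,\frac{dT_*}{dP}\approx3.6\ {\rm K}. \label{numbers}
\end{equation}
The Landau value from the same data is 99~K. The weaker bound (iii) is about 8~K. The largest slope quoted in Ref.~\cite{Fradkin}, 160~K/GPa, raises the two bounds to 5~K and 12~K. Also $\zeta\approx0.02$, so Eq.~(\ref{limits}) gives 1.8~K of supercooling and 1.7~K of superheating, over which the anomalies grow by less than 7\%.

These numbers are estimates, because measured moduli stand in for the upper bound $\CC$. The conclusion is not sensitive to this replacement. Doubling $\CC$ only doubles the bound, whereas a range of 99~K would require $K>90$~GPa and $\mu>67$~GPa. The narrow range is consistent with diffraction, which shows coexistence over 5~K and little hysteresis \cite{Heiney}, and with the small hysteresis found in barocaloric experiments \cite{Li}. It leaves no thermodynamically stable FCC phase to account for the anomalies seen near 160~K.

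The results apply to a classical coherent crystal with linearized rotations, and the occurrence of the transition in C$_{60}$ is taken from experiment. Dislocations or cracks can relieve the misfit and remove the barrier. The proof of (i) gives no numerical lower bound on the range. Statements (ii) and (iii) concern barriers proportional to $N$. They do not exclude a further, time-dependent supercooling caused by slow nucleation.

In summary, a volume jump between cubic phases of a coherent crystal gives a true thermodynamic hysteresis, which survives both fluctuations and free surfaces. In the bulk its width in pressure is at most $\kappa\Delta v$, and this bound is optimal. For C$_{60}$ it confines the joint stability of the FCC and SC phases to a few kelvin around the transition.

\end{document}
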